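\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bH}{\mathbf H}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
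\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Singular moduli spaces and Galois representations]{Singular moduli spaces of sheaves on K3 surfaces and Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a moduli space of semistable sheaves on a K3 surface over any field, for any Mukai vector $v$ and a $v$-general polarization. We show that the cohomology of $M$, its intersection cohomology, and the cohomology of its stable locus are determined, as $\ell$-adic Galois representations, by the cohomology of the surface together with the square and the divisibility of $v$. Over a finite field we obtain equalities of zeta functions. For primitive $v$ this is a theorem of Frei. The proof includes a base change theorem for these singular spaces that holds in all characteristics.
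\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a K3 surface over a field $k$, let $M$ be the projective moduli space of semistable sheaves on $S$ with Mukai vector $v$, and let $M^s\subset M$ be the stable locus. Over the algebraic closure write $v=mv_0$ with $v_0$ primitive; we call $m\geq1$ the \emph{divisibility} of $v$. We always assume that $M$ is non-empty and that the polarization is \emph{$v$-general}, meaning that the stable factors of the sheaves in $M$ have Mukai vectors proportional to $v$.

If $m=1$, then $M=M^s$ is smooth, and Frei \cite{Fr} proved that its Galois representations depend only on those of $S$ and on $v^2$. If $m>1$ and $v^2>0$, then $M$ is singular and $M^s$ is not proper. Over $\C$, apart from O'Grady's case $m=2$, $v^2=8$, there is not even a symplectic resolution \cite{KLS}. We extend Frei's results to all Mukai vectors.

\begin{thm}\label{zeta}
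Let $S_1,S_2$ be K3 surfaces over a finite field with the same zeta function. Let $M_1,M_2$ be moduli spaces of semistable sheaves on them, for general polarizations and for Mukai vectors of the same square and divisibility. Then
\[Z(M_1,t)=Z(M_2,t)\qquad\text{and}\qquad Z(M_1^s,t)=Z(M_2^s,t).\]
\end{thm}

The characteristic is arbitrary: it may be $2$ or divide $m$, and the surfaces may be supersingular. Neither the condition on the divisibility nor the one on the polarizations can be dropped (Example \ref{sharp}).

Theorem \ref{zeta} comes from a statement about each cohomology group. Fix a prime $\ell$ invertible in $k$, and denote base change to $\ov k$ by a bar.

\begin{thm}\label{main}
Let $S_1,S_2$ be K3 surfaces over any field $k$ whose Galois representations $H^2(\ov S_1,\Q_\ell)$ and $H^2(\ov S_2,\Q_\ell)$ are isomorphic. Let $M_1,M_2$ be moduli spaces of semistable sheaves on them, for general polarizations and for Mukai vectors of the same square and divisibility. Then for every $i$ there are $\Gal(\ov k/k)$-equivariant isomorphisms
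\begin{align*}
H^i(\ov M_1,\Q_\ell)&\cong H^i(\ov M_2,\Q_\ell),&
IH^i(\ov M_1,\Q_\ell)&\cong IH^i(\ov M_2,\Q_\ell),\\
H^i_c(\ov M{}^s_1,\Q_\ell)&\cong H^i_c(\ov M{}^s_2,\Q_\ell),&
H^i(\ov M{}^s_1,\Q_\ell)&\cong H^i(\ov M{}^s_2,\Q_\ell).
\end{align*}
\end{thm}

We do not extend $k$ and we do not semisimplify, so the theorem also covers the extensions between the pieces of the weight filtration.

For $m=1$ one reaches positive characteristic by smooth and proper base change. The next result takes its place.

\begin{thm}\label{lisse}
Let $B$ be an excellent noetherian scheme of finite dimension on which $\ell$ is invertible. Consider a polarized family of K3 surfaces over $B$ and a Mukai vector $v$ with $v^2>0$, such that the polarization is $v$-general on every geometric fiber. Then the groups $H^i(M_{\ov b},\Z_\ell)$, $H^i_c(M^s_{\ov b},\Z_\ell)$ and $IH^i(M_{\ov b},\Q_\ell)$ are the stalks of lisse sheaves on $B$.
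\end{thm}

For smooth varieties, Frei's theorem has been developed in several directions. Floccari \cite{Fl} compares the Galois representations of hyperk\"ahler varieties of the known types in characteristic zero, after a finite field extension. Maulik, Shen and Yin \cite{MSY} compare the homological motives, with cup product, of smooth projective moduli spaces on a complex K3 surface. On the singular side, Floccari, Fu and Zhang \cite{FFZ}, extending work of B\"ulles \cite{Bu}, show that the motives in O'Grady's case are generated by that of $S$. Over $\C$, intersection cohomology is related to BPS cohomology by Davison, Hennecart and Schlegel Mejia \cite{DHS}, and $\chi$-independence and tautological generation of the latter are proved for one-dimensional sheaves in \cite{DHKSV}. These last results concern pure cohomology in characteristic zero, whereas the main difficulties below come from mixed cohomology and from positive characteristic.

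As in \cite{Fr}, which builds on Markman \cite{Ma2}, our isomorphisms lie in the Zariski closure of a set of monodromy operators. For singular moduli spaces the action of monodromy on $H^2$ was determined by Onorati, Perego and Rapagnetta \cite{OPR}. To control the higher cohomology we use Markman's formula for the diagonal \cite{Ma1} and the Torelli theorem of Bakker and Lehn \cite{BL}.

\subsection*{Outline}
Section \ref{moduli} fixes notation and treats the case $v^2\leq0$. Section \ref{local} describes $M$ locally by representations of algebras, and Section \ref{acyclic} uses this to prove Theorem \ref{lisse}. In Sections \ref{markman} and \ref{algebraic} we work over $\C$ and show that monodromy acts on cohomology through an algebraic representation. Theorems \ref{zeta} and \ref{main} are proved in Section \ref{proof}.

\section{The moduli space}\label{moduli}

A Mukai vector on $S$ is a non-zero element of $\Z\oplus\Pic(S)\oplus\Z$. It gives a Galois invariant class in the Mukai lattice
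\[\wt H(\ov S,\Q_\ell)=H^0(\ov S,\Q_\ell)\oplus H^2(\ov S,\Q_\ell(1))\oplus H^4(\ov S,\Q_\ell(2)),\]
whose pairing satisfies $(v(E),v(F))=-\chi(E,F)$. We write $\fM(v)$ for the stack of Gieseker semistable sheaves and $M(v)$ for its moduli space. The latter exists and is projective also in mixed characteristic \cite{La}. Its geometric points are the polystable sheaves. Quotients by reductive groups commute with base change up to universal homeomorphism \cite{Al}. Since these do not change the \'etale site, we ignore the difference when discussing cohomology.

\begin{lemma}
Theorem \ref{main} holds when $v^2\leq0$.
\end{lemma}

\begin{proof}
A stable sheaf has $v(E)^2\geq-2$. So if $v^2<0$, all stable factors have Mukai vector $v_0$, with $v_0^2=-2$. Any two are isomorphic since $\chi=2$, and $\ov M$ is a point.

Suppose $v^2=0$. By \cite[Props.\ 1.8, 2.1, 3.1]{Fr}, whose proofs need only that $v_0$ be Galois invariant, $M(v_0)$ is a smooth projective surface with the same Galois representations as $S$. Let $\mathcal E$ be a twisted universal sheaf over $\ov k$. For a sheaf $F$ with vector $nv_0$, tensor the twisted complex $R\Hom(\mathcal E,F)$ on $\ov M(v_0)$ with a fixed bundle of the opposite twist. The Euler characteristic of the result depends only on $n$. It is non-zero if $F$ is a sum of sheaves in $M(v_0)$, as the complex is then a skyscraper in degree two. If $F$ were stable with $n>1$, the complex would vanish. So there is no such $F$ (this is Mukai's argument), and $\Sym^mM(v_0)\to M$ is a universal homeomorphism. Thus $H^*(\ov M)=IH^*(\ov M)=\Sym^mH^*(\ov S)$, and $M^s$ is empty for $m>1$.
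\end{proof}

\begin{example}\label{sharp}
The vectors $(1,0,-4)$ and $2(1,0,-1)$ both have square $8$. The first gives $S^{[5]}$, with Euler characteristic $176904-648=176256$. For the second, over $\C$, O'Grady's resolution has Euler characteristic $176904$. Its non-trivial fibers are three-dimensional quadrics over the diagonal of $\Sym^2S^{[2]}$ and lines over the rest of $\Sym^2S^{[2]}$; see \cite{dCRS}. Since $\chi(S^{[2]})=324$, we get
\[\chi(M)=176904-\tbinom{324}{2}-3\cdot324=123606.\]
By Theorem \ref{lisse} and the lifting in Section \ref{proof}, this holds in every characteristic. So the divisibility matters.

Next let $S$ be an elliptic K3 surface with a section, with fiber class $f$, and with a single reducible fiber, of type $I_2$. No polarization is general for the primitive isotropic vector $(0,f,0)$. The moduli space is homeomorphic to the Weierstrass model and has Euler characteristic $23$, while $M(0,0,1)=S$.
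\end{example}

From now on $v^2>0$.

\section{Local models}\label{local}

Over $\C$, the normal cones of $\fM$ are zero fibers of quiver moment maps \cite{KLS}. We isolate a class of families with this property that contains local models of $\fM$ in every characteristic and is closed under deformation to the normal cone. No formality theorem is needed. In this section and the next, $R$ is a reduced excellent ring of finite dimension in which $\ell$ is invertible.

Let $Q$ be a quiver with vertices $1,\dots,s$ and symmetric Euler form $(\ ,\ )$, and put $\delta(c)=2-(c,c)$. Call $Q$ \emph{negative} if $(e_i,e_j)\leq-2$ for all $i,j$; this is a variant of the total negativity of \cite{DHS}. Let $\Pi_Q$ be the preprojective algebra, and let $\mu_c^{-1}(0)$ be its scheme of representations of dimension vector $c\neq0$. If $Q$ is negative, every such $c$ is a root and $\delta(c+c')>\delta(c)+\delta(c')$. By \cite[Thm.\ 1.2]{CB}, over any algebraically closed field, $\mu_c^{-1}(0)$ is then an integral complete intersection of $\sum c_i^2-1$ quadrics, its general point is a simple module, and its quotient stack has dimension $\delta(c)-1$.

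For a finitely generated $R$-algebra $A$, let $X_d(A)$ be the scheme of $d$-dimensional representations. Put $M_d(A)=X_d(A)/\!\!/\GL_d$ and $\fX(A)=\coprod_d[X_d(A)/\GL_d]$. Let $R\to\kappa$ be a geometric point, and let $E_1,\dots,E_s$ be pairwise non-isomorphic finite-dimensional simple $A_\kappa$-modules. Write $J$ for the annihilator of their sum, and $E_c=\bigoplus E_i^{c_i}$.

\begin{define}
The collection $(E_i)$ is \emph{admissible} if there is a negative quiver $Q$ such that
\begin{enumerate}
\item[(a)] $\gr_JA_\kappa$ is graded Morita equivalent to $\Pi_Q$, with $E_i$ corresponding to the vertex $i$;
\item[(b)] for all $c\neq0$, the stack $\fX(A)$ is flat over $R$ at $E_c$, of relative dimension $\delta(c)-1$.
\end{enumerate}
An open set $U\subset M_d(A)$ is \emph{admissible} if the simple constituents of each of its geometric points form an admissible collection.
\end{define}

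The scheme $X_d(A_\kappa/J)$ is the disjoint union of the orbits of those $E_c$ that have dimension $d$. Its normal cone in $X_d(A_\kappa)$ is always a closed subscheme of $X_d(\gr_JA_\kappa)$, since its ideal is generated by the matrix entries of $J$. In the admissible case, integrality and a comparison of dimensions give
\begin{equation}\label{cone}
C_{X_d(A_\kappa/J)}X_d(A_\kappa)=X_d(\gr_JA_\kappa).
\end{equation}
Consequently $X_d(A_\kappa)$ is a local complete intersection at $E_c$, it is smooth there if $c=e_i$, and $E_c$ is a limit of simple modules.

\begin{lemma}\label{criterion}
Suppose that the exact category of iterated extensions of the $E_i$ is equivalent to the category of iterated extensions of either
\begin{enumerate}
\item[(i)] stable sheaves on a K3 surface over $\kappa$ whose Mukai vectors are multiples of one vector of positive square, or
\item[(ii)] simple modules over the preprojective algebra of a negative quiver.
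\end{enumerate}
Then their $\Ext$-quiver is the double of a negative quiver $Q$, and $\fX(A_\kappa)$ has dimension at most $\delta(c)-1$ at $E_c$. If equality holds for all $c\ne0$, then {\rm(a)} holds.
\end{lemma}

\begin{proof}
Up to Morita equivalence, $\gr_JA_\kappa$ is a quotient of the path algebra of the $\Ext$-quiver. Its quadratic relations are the annihilator of the kernel of the Yoneda product $\Ext^1\otimes\Ext^1\to\Ext^2$, and this kernel depends only on the exact category. Both ambient categories are $2$-Calabi--Yau (see \cite{CK} for the second). So for $E=\bigoplus E_i$ we have $\Ext^2(E,E)=\kappa^s$ there, and the trace of the Yoneda product is a non-degenerate form on $\Ext^1(E,E)$.

This form is alternating, even in characteristic $2$. Indeed $\xi\circ\xi$ is the obstruction to extending the deformation $\xi$ to second order, and obstructions are traceless. In case (i) the trace is the obstruction for the determinant \cite{LO}, and in case (ii) the moment map itself is traceless. In a symplectic basis the quadratic relations are therefore those of some $\Pi_Q$, and $(e_i,e_j)=\chi(E_i,E_j)\leq-2$.

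Thus $\gr_JA_\kappa$ is Morita equivalent to a quotient of $\Pi_Q$, which bounds the dimension of the normal cones. If all the bounds are attained, the kernel of the quotient map annihilates every finite-dimensional $\Pi_Q$-module, by integrality of $\mu_c^{-1}(0)$. Taking the truncations of $\Pi_Q$ shows that the kernel is zero.
\end{proof}

In particular, every finite collection of distinct simple modules over the preprojective algebra of a negative quiver is admissible over $\kappa$.

\begin{prop}\label{chart}
In the situation of Theorem \ref{lisse}, with $B$ reduced, let $x\in M$ be a closed point. There are a smooth map $\Spec R\to B$, an admissible open set $U\subset M_d(A)$ for some $R$-algebra $A$, and an \'etale map $U\to M_R$ whose image contains a point over $x$. Moreover $\fM_R\times_{M_R}U$ is the preimage of $U$ in $\fX(A)$, compatibly with direct sum decompositions.
\end{prop}

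\begin{proof}
The stacks of stable sheaves are smooth over $B$, because obstructions are traceless. After a smooth base change we may thus assume that the stable factors of $x$ extend to families $E_1,\dots,E_s$ of pairwise non-isomorphic stable sheaves over $R$. Let $a$ be their vector of multiplicities.

We first pass to modules. Replace the polarization $H$ by a large multiple and put
\[T=\bigoplus_{n_0\leq n\leq n_1}\cO(-nH),\qquad\Lambda=\End(T),\qquad\Gamma=\Hom(T,-).\]
The stable factors $E$ of all geometric points of $M$ form a bounded family. So for $n_1\gg n_0\gg0$ each has $\Ext^{>0}(T,E)=0$ and a partial resolution $P_2\to P_1\to P_0\to E\to0$ by sums of summands of $T$ that stays exact under $\Gamma$. It follows that $\Gamma E\otimes_\Lambda T=E$ and $\mathrm{Tor}_1^\Lambda(\Gamma E,T)=0$, and these properties pass to iterated extensions. Hence $\Gamma$ and $-\otimes_\Lambda T$ identify the iterated extensions of such sheaves with those of their modules. By the local criterion for flatness they identify the deformations too.

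Next we take a slice. Choose algebra generators $g_1,\dots,g_r$ of $\Lambda$, and shrink $R$ so that $N_i=\Gamma E_i$ is free. The map
\[\Hom_R(N_i,N_j)\to\Hom_R(N_i,N_j)^r,\qquad\phi\mapsto([\phi,g_1],\dots,[\phi,g_r]),\]
has constant rank: on every fiber its kernel consists of the scalars if $i=j$ and is zero otherwise. Shrinking again, choose a free complement to its image, and take a basis of the complement as the set of arrows from $i$ to $j$ of a quiver. A representation $(V_i)$ of this quiver gives operators $y_1,\dots,y_r$ on $\bigoplus N_i\otimes V_i$. Letting the generators act by $g_b+y_b$ defines an exact functor $\Psi$ from representations of the quiver to modules over the free algebra on $r$ generators. By construction $\Psi$ is bijective on $\Hom$ and $\Ext^1$ between the vertex modules. So the induced map of smooth stacks is \'etale at the zero representation.

In bases of the $N_i$, the relations of $\Lambda$ become matrices with entries in the path algebra. Let $A$ be the quotient of the path algebra by these entries. Near the zero representation of dimension $a$ we obtain a representable \'etale map $\fX(A)\to\fM_R$. It takes a closed point to the polystable sheaf $x$ and is an isomorphism on its stabilizer. Under these hypotheses, Luna's fundamental lemma for adequate moduli spaces \cite[Thm.\ 3.14]{AHR} gives a neighborhood $U$ that is \'etale over $M_R$ and for which the square is cartesian. We may assume that the map of smooth stacks is \'etale at all points over $U$.

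It remains to prove admissibility. A geometric point $\bigoplus F_j^{b_j}$ of $U$ corresponds to a polystable sheaf with the same automorphism group. So the $F_j$ correspond to distinct stable sheaves. By \'etaleness, $\Psi$ is bijective on $\Hom$ and $\Ext^1$ between the $F_j$. Path algebras and free algebras are hereditary, so $\Psi$ identifies the categories of iterated extensions, and it is \'etale at every $F_c$. Thus Lemma \ref{criterion}(i) applies, and $F_c$ has the deformation theory of the corresponding sheaf. Since obstructions are traceless, a versal deformation is cut out by $\dim\Ext^2-1$ equations in $\dim\Ext^1$ variables over the base. The fiber of the stack therefore has dimension at least $\delta(c)-1$. By Lemma \ref{criterion} equality holds, which gives (a). The equations then form a regular sequence on the fiber, which gives (b).
\end{proof}

Let $U\subset M_d(A)$ be admissible, and let $U_h$ be the locus of semisimple modules whose endomorphism algebra has dimension $h$. Take a point $E_a$ of $U_h$, with all $a_i>0$, and put $d_i=\dim E_i$. The map
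\[\prod M_{d_i}(A)\to M_d(A),\qquad(F_i)\mapsto\bigoplus F_i^{a_i},\]
is finite. The module $\bigoplus F_i^{a_i}$ has at least $h$ independent endomorphisms, with equality exactly when the $F_i$ are simple and distinct. Hence the sets $U_{\leq h}$ are open. The preimage $P$ of $U_h$, which we call an \emph{ordered stratum}, is smooth over $R$. Its quotient by a free action of a group of permutations maps by a universal homeomorphism onto an open and closed part of $U_h$.

Choose a connected affine \'etale neighborhood $Z\to P$ over which the $E_i$ extend to $A_Z$-modules, free over $\cO_Z$. Let $z\colon Z\to U_h$ be the resulting map. Let $J$ now be the kernel of the surjection $A_Z\to\prod\End_{\cO_Z}(E_i)$, and form the Rees algebra
\[\wt A=A_Z[t,t^{-1}J]\subset A_Z[t^{\pm1}],\]
a finitely generated algebra over $Z\times\A^1$. Remove from $Z\times_RU$ the sections $E_c$ with $c\neq a$, and let $\cN\subset M_d(\wt A)$ be the preimage of what remains.

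\begin{lemma}\label{rees}
The open set $\cN$ is admissible over $Z\times\A^1$, and $X_d(\wt A)$ is the deformation of $X_d(A_Z)$ to the normal cone of $X_d(A_Z/J)$.
\end{lemma}

\begin{proof}
The relative dimension of a flat Cohen--Macaulay morphism is locally constant, so (b) shows that the double of $Q$ is constant along $Z$. The Hilbert function of $\Pi_Q$ does not depend on the field: choosing a loop $x_i$ at each vertex, we can give the relations the leading monomials $x_ix_i^*$, which do not overlap. So the finite $\cO_Z$-modules $A_Z/J^n$ have constant rank. They are locally free because $Z$ is reduced. Hence $\wt A/t=\gr_JA_Z$ commutes with base change, and its geometric fibers are Morita equivalent to $\Pi_Q$.

For any $d'$, let $I$ be the ideal of $X_{d'}(A_Z/J)$ in $X_{d'}(A_Z)$. By \eqref{cone}, the normal cones of the fibers are complete intersections with locally constant Hilbert function. By induction on $n$, the sheaves $I^n/I^{n+1}$ are therefore locally free and commute with base change. So the deformation to the normal cone is flat over $Z\times\A^1$ along $t=0$. It is a closed subscheme of $X_{d'}(\wt A)$, equal to it for $t\neq0$, and by \eqref{cone} it has the same fibers for $t=0$. By flatness the two coincide. Admissibility along $t=0$ now follows from the remark after Lemma \ref{criterion}. For $t\neq0$ it is inherited from $U$.
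\end{proof}

\section{Local acyclicity}\label{acyclic}

In this section functors are derived and coefficients are in $\Z_\ell$. Isomorphisms can be tested modulo $\ell$, so we may quote results with torsion coefficients. Direct images over excellent bases are constructible by Gabber's theorem \cite[Exp.\ XIII]{ILO}. We abbreviate ``universally locally acyclic'' to ULA and use the following criterion \cite[Thm.\ 1.6]{HS}. A constructible complex $F$ is ULA if and only if
\begin{equation}\label{val}
F_V\xrightarrow{\ \sim\ }\eta_*\eta^*F_V
\end{equation}
after base change to every rank one valuation ring $V$ with algebraically closed fraction field. Here $\eta$ is the inclusion of the generic fiber. Note that property \eqref{val} is preserved by all direct images over $V$.

On an admissible $U$ we consider three complexes: the constant sheaf, the extension by zero of the constant sheaf on $U_1$, and a complex $\IC$. The last is given by Deligne's formula. It is constant on $U_1$, and it is extended across $U_h$ by taking the direct image and truncating along $U_h$ in degrees less than the relative codimension $\delta(a)-\sum\delta(e_i)$. These definitions make sense after any base change.

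\begin{prop}\label{ula}
Each of these complexes $F$ is ULA over $R$, commutes with arbitrary base change, and has lisse cohomology sheaves on every $U_h$.
\end{prop}

The proof combines specialization to the normal cone, in the manner of Verdier, with hyperbolic localization.

\begin{proof}
We use induction on the largest $h$ with $U_h\neq\emptyset$, for all $R$, $A$ and $U$ at once. If $h=1$, then $U$ is smooth and there is nothing to prove. Otherwise choose $Z$ and $\cN$ as above at a point of $U_h$. Consider the maps
\[\iota\colon C=\{t=0\}\to\cN,\qquad\lambda\colon\{t\neq0\}\to\cN,\qquad\pi\colon C\to Z.\]
The module $E_a$ defines a section $\alpha\colon Z\times\A^1\to\cN$, which restricts to the vertex $o\colon Z\to C$. No point of $\cN$ has more than $h$ independent endomorphisms. The deepest stratum $C_h$ of $C$ consists of the modules $\bigoplus F_i^{a_i}$ in which $F_i$ has dimension vector $e_i$.

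On each of $U$, $\cN$ and $C$, let $j$ be the inclusion of the complement of the deepest stratum, and let $F^\circ$ be our complex on that complement. By Lemma \ref{rees} and induction, $F^\circ$ commutes with base change and is ULA over $R$, over $Z\times\A^1$ and over $Z$, respectively. Define complexes on $Z$ by
\[K=z^*j_*F^\circ_U,\qquad K_C=o^*j_*F^\circ_C.\]
We will show that $K_C$ is lisse and then compare it with $K$.

The grading of $\wt A$ gives an action of $\Gm$ on $\cN$, which is covered by invariant affine open sets. Topologically the fixed locus is $o(Z)$, and the attracting and repelling sets are $C$ and the image of $\alpha$. Braden's theorem, valid over any base by \cite{Ri}, says that the two hyperbolic restrictions of an equivariant complex agree. For equivariant complexes $G$ on $\cN$ and $D$ on $C$ it gives
\begin{gather}
o^*D\cong\pi_*D,\qquad o^!D\cong\pi_!D,\label{contract}\\
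o^!\iota^*G\cong\mathrm{pr}_{Z*}\alpha^!G,\qquad o^*\iota^!G\cong0^!\alpha^*G,\label{braden}
\end{gather}
where $0$ is the zero section of $Z\times\A^1$.

\emph{Step 1: translation along $C_h$.} Let $y$ be a geometric point of $C_h$, and repeat the construction of $Z$ for $\wt A$ at $y$. We get a smooth map $p\colon Y\to Z\times\A^1$ and $\wt A_Y$-modules $E_i'$. Along $Y_0=\{t=0\}$ these are, as $A$-modules, locally isomorphic to the $p^*E_i$. So after an \'etale localization there is a map $q\colon Y\to Z\times\A^1$ over $\A^1_R$, equal to $p$ on $Y_0$, with $E'_i\cong q^*E_i$ as $A$-modules. By the fiberwise criterion, $q$ is smooth near $Y_0$.

The ideals $p^*J$ and $q^*J$ agree modulo $t$, so $p^*\wt A=q^*\wt A$. Hence $p^*\cN\cong q^*\cN$ near $t=0$. This isomorphism preserves $F^\circ$ and $t$, and it carries the section $\bigoplus E_i'^{\,a_i}$ to $q^*\alpha$. Let $\sigma\colon Y_0\to C_h$ be the map given by the former section. If a complex $D$ on $C$ is built from $F^\circ$ and $t$ by operations that commute with smooth base change, it follows that
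\begin{equation}\label{translate}
\sigma^*D\cong p^*o^*D.
\end{equation}
We deduce:
\begin{quote}
$(*)$ If such a complex $D$ is supported on $C_h$ and $o^!D=0$, then $D=0$.
\end{quote}
Indeed, first take $y$ on the vertex section. The map $\sigma$ is \'etale up to a universal homeomorphism and $p$ is smooth. So \eqref{translate} and relative purity show that $o^!D$ is locally a shift and twist of $o^*D$. Thus $o^*D=0$, and \eqref{translate} for arbitrary $y$ gives $D=0$. Since $p=q$ on $Y_0$, the argument also applies to complexes built from $F^\circ_C$ after a base change $Z'\to Z$.

\emph{Step 2: $K_C$ is lisse and commutes with base change.} We have $o^!j_*F_C^\circ=0$. By \eqref{contract} and base change for $\pi_!$, also $o^!g^*j_*F_C^\circ=0$ for any $g\colon Z'\to Z$. So $(*)$ applies to the cone of $g^*j_*F_C^\circ\to j_*g^*F_C^\circ$, and this map is an isomorphism. Hence $K_C=\pi_*j_*F^\circ_C$ commutes with base change. It inherits \eqref{val} from $F^\circ_C$. It is therefore ULA for the identity of $Z$, which means that it is lisse.

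\emph{Step 3: comparison with $K$.} Put $G=j_*F^\circ_{\cN}$ and $G'=\lambda_*\lambda^*G$. Both are direct images under $j$, so both are killed by $\alpha^!$. By \eqref{braden},
\[o^!\iota^*G=o^!\iota^*G'=0.\]
By $(*)$, the map $\iota^*G\to j_*F^\circ_C$ is an isomorphism, so $o^*\iota^*G=K_C$. Restriction, and cup product with the Kummer class $[t]$, define a map
\[\beta\colon\iota^*G\oplus\iota^*G(-1)[-1]\to\iota^*G'.\]
It is an isomorphism off $C_h$, since $F^\circ_{\cN}$ is ULA over $Z\times\A^1$. By $(*)$ it is an isomorphism everywhere.

Since $\iota^!G'=0$, \eqref{braden} gives $0^!\alpha^*G'=0$. Thus $\alpha^*G'$ is the direct image of its restriction to $Z\times\Gm$. That restriction is the pullback of $K$, because $\{t\neq0\}$ is open in $Z\times_RU\times\Gm$, which is smooth over $U$. So $o^*\beta$ is an isomorphism
\[K_C\oplus K_C(-1)[-1]\xrightarrow{\ \sim\ }K\oplus K(-1)[-1].\]
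On cohomology sheaves it commutes with cup product by $[t]$. Taking cokernels of this cup product gives canonical isomorphisms
\begin{equation}\label{link}
\cH^i(K_C)\cong\cH^i(K).
\end{equation}
The argument works after any base change $R\to R'$ and is compatible with the base change maps. By Step 2, $K$ is lisse and commutes with base change.

\emph{Step 4: conclusion.} The maps $z$ cover $U_h$, so $j_*F_U^\circ$ commutes with base change. It inherits \eqref{val} from $F_U^\circ$ and is therefore ULA. Its restriction to $U_h$ is lisse. Since $U_h$ is smooth over $R$ up to universal homeomorphism, every lisse complex on it is ULA. The complexes $j_!F_U^\circ$ and $\IC$ differ from the corresponding $j_*F_U^\circ$ by this restriction or by a truncation of it, and the constant sheaf differs from $j_!\Z_\ell$ by the constant sheaf on $U_h$. All three assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lisse}]
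We may assume that $B$ is reduced. Define the three complexes on $M$ using its stratification by $\dim\End$. By Propositions \ref{chart} and \ref{ula} they are ULA and commute with base change. On a geometric fiber the stable locus is dense and all sheaves in Deligne's formula are lisse along the strata, so $\IC\otimes\Q_\ell$ is the intersection complex. Finally, the direct image of a ULA complex under the proper map $M\to B$ is lisse.
\end{proof}

\section{Generalizing a result of Markman}\label{markman}

In this section and the next we work over $\C$ with rational coefficients. Fix $m$ and $v^2>0$. Following \cite[Sec.\ 2]{OPR}, we form a groupoid. Its objects are the triples $(S,v,H)$ with these invariants, with $H$ a $v$-general polarization and $M\neq\emptyset$. Its arrows are generated by
\begin{enumerate}
\item[(i)] paths in algebraic families of triples, over smooth connected varieties, whose family of moduli spaces is locally trivial;
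\item[(ii)] equivalences and anti-equivalences of derived categories that identify the stacks $\fM(v)$.
\end{enumerate}
Each arrow induces an isometry of Mukai lattices respecting $v$. It also has a sign $\varepsilon$, the parity of the number of anti-equivalences. Let $\Pi$ be the automorphism group of an object.

We use the following results about triples whose polarization lies on no $v$-wall, the $(m,k)$-triples of \cite{PR1}. The space $M$ is an irreducible symplectic variety with smooth locus $M^s$ \cite{KLS,PR1}. The Mukai map identifies $v^\perp$ with $H^2(M,\Z)$ \cite{PR2}, compatibly with arrows up to the sign $\varepsilon$. Any two such triples are joined by an arrow; this is how \cite[Thm.\ 1.7]{PR1} is proved. Finally, the image of $\Pi$ in the integral orthogonal group of $v^\perp$ has finite index, by the construction of monodromy operators in \cite{OPR}. By Lemma \ref{offwall} below, these facts hold for all our objects.

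For $n\leq m$ the spaces $M(nv_0)$ are non-empty, and their sheaves are direct summands of sheaves in $\fM(v)$. So $H$ is $nv_0$-general, and arrows of type (ii) identify the stacks $\fM(nv_0)$ as well. By Theorem \ref{lisse}, the groupoid acts on
\[\bH(X)=H^*(X)\oplus IH^*(X)\oplus H^*_c(X_{\mathrm{reg}})\]
for each $X=M(nv_0)$.

Call a finite-dimensional representation of $\Pi$ \emph{tautological} if each of its composition factors occurs in a tensor power of $\wt H(S,\Q)\oplus\varepsilon$. This class is closed under subquotients, extensions, duals and tensor products.

\begin{prop}\label{taut}
The representation $\bH(M)$ is tautological.
\end{prop}

\begin{proof}
We prove this for $M(nv_0)$ by induction on $n$. To ease notation we give the step for $n=m$.

We begin with the boundary $\partial M=M\smallsetminus M^s$. An ordered stratum $P$ in the boundary is the complement of some diagonals in a product of spaces $M^s(nv_0)$ with $n<m$. So $H^*_c(P)$ is tautological, by induction and excision. Hence so is $H^*(\partial M)$.

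Next consider the pullback of $\cH^i(\IC)$ to $P$. It is either zero or given by \eqref{link}. By Lemma \ref{rees}, the space $\cN$ used there is the moduli space of the deformation of $Z\times\fM$ to the normal cone along the residual gerbes of the sheaves $E_a$. So \eqref{link} does not depend on the chart, holds in families, and is respected by isomorphisms of the stacks. The fiber of $C$ at $E=E_a$ is
\[\{\xi\in\Ext^1(E,E):\xi\circ\xi=0\}/\!\!/\Aut(E).\]
To identify it with a fixed quiver variety, we trivialize the spaces $\Ext^1(E_i,E_j)$ compatibly with the Serre pairings up to a common scalar. This can be done locally in families. The choices form a torsor under an extension of $\Gm$ by $\prod_i\mathrm{Sp}\times\prod_{i<j}\GL$. This group is connected, so it acts trivially on the stalk of $\cH^i(K_C)$.

Our local system is therefore canonically constant, with a fiber $L$ that depends only on the type of the stratum. Paths and equivalences act trivially on $L$. The anti-equivalences act through a single coset of the connected group, so they all induce the same involution of $L$. Thus $\Pi$ acts on $L$ through $\varepsilon$. The compactly supported cohomology of the unordered stratum with coefficients in $\cH^i(\IC)$ is a summand of $H^*_c(P)\otimes L$. We conclude that $H^*(\partial M,\IC)$ is tautological.

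Now consider the exact sequence
\begin{equation}\label{les}
H^{i-1}(\partial M,\IC)\to H^i_c(M^s)\to IH^i(M)\to H^i(\partial M,\IC).
\end{equation}
We claim that the image of the middle map is tautological. Dually, we must show this for the image of $IH^i(M)\to H^i(M^s)$. By purity that image lies in the lowest weight part $W_iH^i(M^s)$.

The cohomology of $M^s$ injects into that of the gerbe $\fM^s$. Let $\mathcal E$ be the universal sheaf on $S\times\fM^s$. The K\"unneth components of its Mukai vector define maps $\wt H(S,\Q)\to H^{2i}(\fM^s)$, which are $\Pi$-equivariant up to powers of $\varepsilon$. In each degree, the subring they generate is tautological. It suffices to show that this subring contains $W_iH^i(M^s)$, and for this we adapt the argument of \cite{Ma1}.

Choose a smooth projective variety $Y$ with a family $\mathcal F$ of semistable sheaves such that $f\colon Y\to M$ is surjective and generically finite. To find one, apply Kirwan's reduction of stabilizers \cite{ER} to the quotient of the semistable Quot scheme by the special linear group, and cover the resulting proper Deligne--Mumford stack by a smooth projective variety. Put $Y^s=f^{-1}(M^s)$. On $\fM^s\times Y$ the complex $R\Hom(\mathcal E,\mathcal F)[1]$ is a vector bundle of rank $v^2$ away from the graph of $f|_{Y^s}$. This graph is closed and smooth of codimension $v^2+2$, and the top cohomology sheaves of the complex and of its dual are line bundles on it. In this situation \cite[Lem.\ 4]{Ma1} says that the class of the graph is $c_{v^2+2}$ of the complex. (The lemma is applied on smooth varieties approximating the quotient stack $\fM^s$.) By Grothendieck--Riemann--Roch, $f_*(\gamma|_{Y^s})$ lies in our subring for every $\gamma\in H^i(Y)$. These classes exhaust $W_iH^i(M^s)$, since $H^i(Y)$ surjects onto $W_iH^i(Y^s)$ and $f_*f^*$ is multiplication by $\deg f$. This proves the claim.

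By \eqref{les}, both $H^*_c(M^s)$ and $IH^*(M)$ are tautological. The sequence of the pair $(M,\partial M)$ gives the same for $H^*(M)$.
\end{proof}

\begin{lemma}\label{offwall}
Every object is joined by an arrow of type {\rm(ii)} to one whose polarization lies on no wall.
\end{lemma}

\begin{proof}
It suffices to find an equivalence taking all stable factors of sheaves in $M$ to sheaves that are stable for one polarization $H'$ off the walls. The equivalence then identifies $\fM$ with a saturated open substack of the new stack. This is the whole stack, since $M$ is projective and the new moduli space is irreducible. If $v$ has rank zero, twist by $H$ so that $\chi\neq0$, and take $H'$ close to $H$.

For positive rank we follow the treatment of isotropic walls in \cite[Sec.\ 8]{BM}. Fix $b\ll0$, and let $\sigma_u$ be the stability condition with central charge $\mathcal Z_u=(e^{(b+iu)H},-)$. For $u\geq u_0$ its semistable objects of class $v$ are the Gieseker semistable sheaves \cite[Prop.\ 14.2]{Bri}, \cite[Sec.\ 6]{To}. Their stable factors have classes proportional to $v$, so these objects are unchanged by small perturbations of $\sigma_u$.

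Let $w=e^{nH}$ for an integer $n\ll b$, so that $-\mathcal Z_u(w)=\frac12H^2(b-n+iu)^2$. As $u$ runs from $u_0$ to $\infty$, the argument of this number increases from nearly $0$ to $\pi$. The argument of $\mathcal Z_u(v)$ is positive and tends to $0$. So the two central charges are real multiples of each other for some $u$. Let $\sigma$ be a nearby generic point of the hypersurface where this holds.

Let $\mathcal L$ be the saturation of $\langle v,w\rangle$, a hyperbolic lattice. By \cite[Lem.\ 8.1]{BM}, one of its two isotropic lines has a generator for which all $\sigma$-semistable objects are stable, and the same is true of the other line unless $\mathcal L$ contains a spherical class. Reflection in such a class exchanges the two lines. As $w$ pairs to $-1$ with the class of a point, in either case we find an isotropic $w'\in\mathcal L$ for which $M_\sigma(w')$ is a fine moduli space and a K3 surface.

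Under the associated equivalence, skyscraper sheaves become stable and, after a shift, have the same phase as our stable factors. By \cite[Sec.\ 10]{Bri} those factors are then shifts of vector bundles that are slope stable for a real ample class $\omega$. They form a bounded family, so they remain stable for any $H'$ whose ray is close to that of $\omega$.
\end{proof}

\section{Algebraicity of the monodromy representation}\label{algebraic}

Proposition \ref{taut} controls only composition factors. We now deal with the extensions between them.

\begin{prop}\label{alg}
Let $\mathbf G$ be the Zariski closure of the image of $\Pi$ in $\mathrm O(v^\perp)\times\{\pm1\}$. Then $\mathbf G$ contains $\mathrm{SO}(v^\perp)$, and $\Pi$ acts on $\bH(M)$ through an algebraic representation of $\mathbf G$.
\end{prop}

\begin{proof}
The image $\ov\Pi$ is an arithmetic lattice in $\mathrm O(3,20)\times\{\pm1\}$, so the first claim is Borel's density theorem. The kernel of $\Pi\to\ov\Pi$ acts unipotently on $\bH(M)$ by Proposition \ref{taut}. It acts trivially on $H^2(M)$, so it acts on $\bH(M)$ through a finite group, by Lemma \ref{torelli} below. Hence it acts trivially.

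Since $\mathrm O(3,20)$ has real rank $3$, every finite-dimensional representation of $\ov\Pi$ in characteristic zero is semisimple \cite[Thm.\ IX.6.15]{Mar}. By Proposition \ref{taut}, $\bH(M)$ is therefore a $\ov\Pi$-submodule of a sum of tensor powers of $\wt H(S,\Q)\oplus\varepsilon$. Any such submodule is stable under $\mathbf G$.
\end{proof}

\begin{lemma}\label{torelli}
Consider the automorphisms of $\bH(M)$ obtained by composing isomorphisms of varieties and parallel transports in locally trivial families of primitive symplectic varieties. Only finitely many of them act trivially on $H^2(M)$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be a component through $M$ of the moduli space of marked primitive symplectic varieties, and let $\Omega$ be the period domain. By \cite[Thm.\ 1.1]{BL}, the period map $\mathcal T\to\Omega$ is a local isomorphism, it is bijective over Mumford--Tate general points, and its image has countable complement. Moreover the monodromy group is arithmetic. In particular the image is simply connected, as $\Omega$ is.

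Let $\Omega'$ be the set of Mumford--Tate general periods whose positive plane contains no non-zero rational vector. Its complement is a countable union of real analytic sets of codimension at least two. So $\Omega'$ meets every connected open set in a dense connected subset. Every monodromy orbit in $\Omega'$ is dense, by Verbitsky's application of Ratner's theorem \cite{Ve}.

Let $\Aut_0(X)$ be the group of automorphisms of $X$ acting trivially on $H^2$. It is finite, since it fixes a K\"ahler class and $X$ has no vector fields \cite{Fu,BL}. Its elements extend to the universal locally trivial deformation and, by local Torelli, act trivially on the base. So the order of $\Aut_0$ is a lower semicontinuous, monodromy invariant function on $\Omega'$. As all orbits are dense, it is constant.

Let $D\subset\mathcal T$ be a small ball carrying a universal family, and trivialize $\bH$ over $D$. By the previous paragraph, the image of $\Aut_0(X_b)$ in $\GL(\bH)$ is locally constant for $b\in D\cap\Omega'$. It is therefore a single finite group $G_D$, which contains the image of $\Aut_0(X_b)$ for every $b\in D$. Thus the bases of $\bH$ modulo $G_D$ glue to a locally constant sheaf of sets on $\mathcal T$. Its sections over a ball equal its sections over the part of the ball in $\Omega'$, where the period map is injective. So the sheaf descends to the image of the period map, and hence is constant.

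An automorphism as in the statement that is trivial on $H^2$ comes from a loop in $\mathcal T$. It therefore lies in $G_D$, for a ball $D$ around $M$.
\end{proof}

\section{A Galois equivariant isomorphism}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Poincar\'e duality on $M^s$ it suffices to treat the three summands of $\bH$, now with $\Q_\ell$ coefficients. Write $\wt H_i$ and $\bH_i$ for the Mukai lattice of $\ov S_i$ and for $\bH(\ov M_i)$.

Suppose first that $k$ has characteristic zero. The data are defined over a finitely generated subfield. Replacing $k$ by the algebraic closure of that subfield within $k$ does not change the images of the Galois group. So we may assume $k\subset\C$, and use the action of $\Aut(\C/k)$.

Each arrow from $(S_1,v_1,H_1)_\C$ to $(S_2,v_2,H_2)_\C$ gives a point of the $\Q_\ell$-variety
\[\mathrm{Isom}(\wt H_1,\wt H_2)\times\{\pm1\}\times\mathrm{Isom}(\bH_1,\bH_2).\]
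Let $I$ be the Zariski closure of these points. It is non-empty, since the groupoid is connected. By Proposition \ref{alg} it is a torsor under $\mathbf G$, and a point $(g,\varepsilon,\gamma)$ of $I$ is determined by $(g,\varepsilon)$. The map $\gamma$ respects the grading and the three summands.

We claim that $I$ is stable under conjugation by $\sigma\in\Aut(\C/k)$. The topological fundamental group of a variety is dense in the \'etale one, and the sheaves of Theorem \ref{lisse} are lisse. So $I$ does not change if we allow \'etale paths in arrows of type (i). After this modification the definition of an arrow is purely algebraic. Applying $\sigma$ to all the families, paths and Fourier--Mukai kernels in a chain of arrows gives another chain, with the same end points and the same sign. This proves the claim.

Now we choose $g$. As Galois representations,
\[v_i^\perp\oplus\Q_\ell\cong\wt H_i\cong H^2(\ov S_i,\Q_\ell(1))\oplus\Q_\ell^2.\]
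By Krull--Schmidt there is an equivariant linear isomorphism $\phi\colon v_1^\perp\to v_2^\perp$. Let $\phi^\dagger$ be its adjoint. Over $\ov\Q_\ell$ the automorphism $\phi^\dagger\phi$ has a square root $\rho$ that is a polynomial in it. Then $\rho$ is equivariant and self-adjoint, so $\phi\rho^{-1}$ is an equivariant isometry. Extend $\pm\phi\rho^{-1}$ to the Mukai lattices by $v_1\mapsto v_2$. Since $\dim v_i^\perp=23$ is odd and $\mathbf G\supset\mathrm{SO}(v_1^\perp)$, one of these two isometries is the first coordinate of a point $(g,\varepsilon,\gamma)\in I(\ov\Q_\ell)$.

For every $\sigma$, the conjugate $(g,\varepsilon,\sigma\gamma\sigma^{-1})$ also lies in $I$. Hence $\sigma\gamma\sigma^{-1}=\gamma$. So the representations in the theorem are isomorphic over $\ov\Q_\ell$, and therefore over $\Q_\ell$ by the Noether--Deuring theorem.

Suppose next that $k$ has characteristic $p>0$. We may assume that $k$ is perfect. Let $N_i\subset\Pic(\ov S_i)$ be the saturation of the span of $H_i$ and $c_1(v_i)$. It has rank at most two and trivial Galois action. Let $R_i$ be the universal deformation ring of $(S_i,N_i)$ over $W(k)$. It is a quotient of $W(k)[[t_1,\dots,t_{20}]]$ by $\operatorname{rk}N_i$ equations, and the universal deformation is algebraized by $H_i$.

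At points of finite height, $R_i/p$ is smooth of the expected dimension \cite[Cor.\ 6.18]{Bra}. The locus of infinite height has dimension at most $10$; see \cite[Prop.\ 14]{Og}, and also \cite{Bra,BBV}. Put $R=R_1\widehat\otimes_{W(k)}R_2$. Then $R/p$ is a complete intersection of the expected dimension, regular outside a subset of codimension at least $8$. It follows that $R$ is flat over $W(k)$ and normal. Its fraction field $k'$ has characteristic zero, and by normality the map
\begin{equation}\label{surj}
\Gal(\ov{k'}/k')\to\pi_1(\Spec R)=\Gal(\ov k/k)
\end{equation}
is surjective.

Both triples extend over $R$. The divisibilities are the same over $k'$ as over $k$, because the saturated lattices $N_i$ lift. The polarizations are general on every geometric fiber. Indeed, a polystable sheaf with a summand not proportional to $v_i$ would specialize, summand by summand, to a semistable sheaf on $\ov S_i$ with such a summand. By Theorem \ref{lisse}, all the Galois representations over $k'$ are obtained from those over $k$ by composing with \eqref{surj}. The same holds for the $H^2$ of the surfaces. So the theorem for $k'$ implies the theorem for $k$.
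\end{proof}

\begin{proof}[Proof of Theorem \ref{zeta}]
Frobenius acts semisimply on the cohomology of a K3 surface over a finite field, by lifting to characteristic zero and the Kuga--Satake construction \cite{De}. So equality of the zeta functions gives the hypothesis of Theorem \ref{main}. Now apply the trace formula to $H^*(\ov M_i,\Q_\ell)$ and $H^*_c(\ov M{}^s_i,\Q_\ell)$.
\end{proof}

\end{document}
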